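\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand\bC{\mathbb{C}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}
\newcommand\diag{\mathrm{diag}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title[Extending representations of the boundary]{Character varieties for $\SL(n,\bC)$: extending representations of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which $\SL(n,\bC)$ representations of the boundary of a hyperbolic 3-manifold extend to the manifold after one adds the restriction of another representation. The only obstruction is a class in $K_2(\bC)$. For every hyperbolic knot, this describes the peripheral eigenvalues in the stable range.
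\end{abstract}

\maketitle

\section*{Introduction}

A basic question about representations of a 3-manifold group is to know which representations of the boundary they induce. For a knot and the group $\SL(2,\bC)$, the answer is recorded by the $A$-polynomial \cite{CCGLS}. Falbel, Guilloux, Koseleff, Rouillier and Thistlethwaite \cite{FGKRT} defined its analogue for $\SL(3,\bC)$, the $A$-variety, and studied it for the figure eight knot. The whole character variety of this knot was then obtained by Heusener, Mu\~noz and Porti \cite{HMP}. Already in this example one component of the $A$-variety has a Gr\"obner basis of 141 polynomials, so there is little hope for explicit equations in higher rank.

One constraint is known in every rank. A representation $\sigma$ of a closed oriented surface group in $\SL(n,\bC)$ has a class $\kappa(\sigma)\in K_2(\bC)$, which vanishes if $\sigma$ extends over a 3-manifold. For a torus, this class is the sum of the Steinberg symbols of the pairs of eigenvalues. Its vanishing is the $K_2$-Lagrangian property, studied in \cite{CCGLS} for $n=2$, by Bergeron, Falbel and Guilloux \cite{BFG} for $n=3$, and by Dimofte, Gabella and Goncharov \cite{DGG} for all $n$.

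We prove a converse. Let $M$ be a compact connected oriented 3-manifold with nonempty boundary. Assume that $M$ is hyperbolic, either of finite volume with cusps or with totally geodesic boundary. Our main result is Theorem \ref{main}: \emph{a representation $\sigma$ of $\partial M$ in $\SL(n,\bC)$ satisfies $\kappa(\sigma)=0$ if and only if there are representations $\rho,\rho'$ of $\pi_1M$ in special linear groups such that}
\[
\sigma\oplus\rho|_{\partial M}\simeq\rho'|_{\partial M}.
\]
So $\kappa$ is the only additive constraint on boundary holonomies that holds in all ranks, and this is true for each single manifold $M$. For instance, every representation of the boundary with algebraic entries extends in this stable sense. So does, over the figure eight knot complement, the peripheral holonomy of any representation of any other knot group. The theorem is a stable one by necessity, since the rank of $\rho$ cannot be bounded in terms of $n$ and $M$. It fails for torus knots.

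Two earlier lines of work come closest. If a subgroup is a virtual retract, each of its representations extends to a subgroup of finite index (see Long and Reid \cite{LR}). By induction it is then a summand of a restricted representation, but the complementary summand is not controlled. Sun's virtual domination theorem \cite{Sun} pulls representations back from any other 3-manifold, but it does not prescribe what happens on the many cusps of the cover. Our task is to cancel these unwanted terms exactly. We use both results, and we rely throughout on the work of Wise \cite{Wise} and Agol \cite{Agol}. We also borrow bending \cite{JM}, Solomon's induction argument for finite groups \cite[Chapter 8]{Isaacs}, and the idea of classifying stabilized surface group representations by bordism \cite{Liv,DT}.

Section \ref{s:rep} introduces the invariants and the operation of bending, and section \ref{s:hyp} lists the results on hyperbolic manifolds that we need. The theorem is proved in section \ref{s:main}. The key point is a locality property: modulo restrictions from $M$, the effect of bending along a curve of $\partial M$ depends only on the data along that curve. Section \ref{s:A} gives the consequences for the $A$-variety and the examples showing that the statement is sharp.

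\section{Representations and flat bundles}\label{s:rep}

Since $\partial M$ may be disconnected, we identify representations with flat complex vector bundles of finite rank. Such a bundle is \emph{unimodular} if its holonomy has determinant one. Linear groups carry the discrete topology.

\subsection{Stable extension}

For a compact manifold $X$, let $R(X)$ be the Grothendieck ring of flat bundles on $X$ under direct sum and tensor product. We do not identify a bundle with its semisimplification. By the Krull--Schmidt theorem, bundles with the same class are isomorphic. A continuous map $f$ gives a pullback $f^*$. A finite covering $p$ also gives a direct image $p_*$, which is induction of representations. It commutes with restriction to the boundary and satisfies $p_*p^*x=(p_*1)\,x$.

\begin{defn}
A unimodular bundle $\sigma$ of rank $n$ on $\partial M$ \emph{extends stably} if $\sigma\oplus\rho|_{\partial M}\simeq\rho'|_{\partial M}$ for some unimodular bundles $\rho,\rho'$ on $M$.
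\end{defn}

Let $\cC$ be the cokernel of the additive map $R(M)\to R(\partial M)$. A \emph{boundary cover} is a connected finite cover $F$ of a component of $\partial M$, with the induced orientation. For $x\in R(F)$, we write $[x]\in\cC$ for the class of its direct image. For a bundle $E$ on $F$ we put $\la E\ra=[E-\operatorname{rank}E]$. This is additive in $E$ and vanishes on trivial bundles. If $M'$ is a finite cover of $M$ and $y\in R(M')$, then
\begin{equation}\label{sum}
\sum_{F\subset\partial M'}[\,y|_F\,]=0,
\end{equation}
because the left side is the class of the restriction of the direct image of $y$.

\begin{lem}\label{stable}
Let $\sigma,\sigma'$ be unimodular bundles of rank $n$ on $\partial M$ with the same class in $\cC$. Then $\sigma\oplus\rho|_{\partial M}\simeq\sigma'\oplus\rho'|_{\partial M}$ for some unimodular bundles $\rho,\rho'$ on $M$. In particular $\sigma$ extends stably if $\sum_{F\subset\partial M}\la\sigma|_F\ra=0$.
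\end{lem}

\begin{proof}
By definition there is such an isomorphism with $\rho,\rho'$ not necessarily unimodular. The line bundles $\det\rho$ and $\det\rho'$ are then isomorphic on $\partial M$. Add their inverses to $\rho$ and $\rho'$.
\end{proof}

\subsection{The class in $K_2$}

Recall from \cite{Milnor} that $K_2(\bC)=H_2(\SL(\infty,\bC);\bZ)$. By Matsumoto's theorem it is generated by bimultiplicative symbols $\{a,b\}$, with $a,b\in\bC^*$, subject to the relations $\{x,1-x\}=0$. It is a $\bQ$-vector space \cite{BT}.

\begin{defn}
For a unimodular bundle $\tau$ on a closed oriented surface, $\kappa(\tau)\in K_2(\bC)$ is the image of the fundamental class under the classifying map of $\tau$. For a disconnected surface it is the sum over the components.
\end{defn}

The class $\kappa$ is additive under direct sums, since $\SL(n,\bC)$ is perfect. A pullback multiplies it by the degree. Oriented bordism agrees with homology in degree two, so $\kappa(\tau)=0$ exactly when the sum of $\tau$ and some trivial bundle extends, as a unimodular bundle, over some compact oriented 3-manifold.

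\begin{lem}\label{transfer}
Let $p:F\to F_0$ be a finite covering of closed oriented surfaces and let $\tau$ be a unimodular bundle of even rank $n$ on $F$. Then $p_*\tau$ is unimodular and $\kappa(p_*\tau)=\kappa(\tau)$.
\end{lem}

\begin{proof}
We may assume that $F$ is connected. Let $d$ be the degree and $G=\SL(n,\bC)$. The holonomy of $p_*\tau$ lies in $G\wr S_d$, which is contained in $\SL(nd,\bC)$ because $n$ is even. The classifying map $F_0\to(BG)^d\times_{S_d}ES_d$ is obtained by applying the map $F\to BG$ to the $d$ points of each fibre. Replacing $BG$ by its plus construction does not change the homology of this space.

Since $BG^+$ is simply connected, $F\to BG^+$ is homotopic to a map that is constant outside a small disc. The class of $F_0$ is therefore the sum of the class given by the constant map and the class of $\tau$ in one factor. The first term comes from the finite group $S_d$, so it vanishes in $K_2(\bC)$.
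\end{proof}

\subsection{Peripheral eigenvalues}\label{ss:w}

Let $\tau$ be a bundle on an oriented torus. Choose a positive basis of the fundamental group and triangularize the two holonomies simultaneously, with diagonal entries $a_1,\dots,a_n$ and $b_1,\dots,b_n$. Put
\[
w(\tau)=\sum_i a_i\wedge b_i\ \in\ \Lambda^2\bC^*.
\]
The group $\Lambda^2\bC^*$ is a $\bQ$-vector space. For a map $f$ and a finite covering $p$ of oriented tori, we have
\begin{equation}\label{w}
w(f^*\tau)=\deg(f)\,w(\tau),\qquad w(p_*\tau)=w(\tau).
\end{equation}
It suffices to check this on characters. The first formula is then clear. For the second, $p_*\chi$ is the sum of the $d=\deg p$ extensions of $\chi$, and each has invariant $w(\chi)/d$.

There is a surjection $\Lambda^2\bC^*\to K_2(\bC)$ sending $a\wedge b$ to $\{a,b\}$. Its kernel is generated by the elements $x\wedge(1-x)$, and is a $\bQ$-vector space. If $\tau$ is diagonal and unimodular, then $\kappa(\tau)$ is the image of $w(\tau)$ \cite[\S8]{Milnor}. In particular the bundle $\delta_{a,b}$ with holonomies
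\[
\diag(a,a^{-1},1,1)\quad\text{and}\quad\diag(b,1,b^{-1},1)
\]
has $w=a\wedge b$ and $\kappa=\{a,b\}$.

\subsection{Bending}

Let $S$ be a properly embedded cooriented hypersurface in $X$, let $E$ be a flat bundle on $X$, and let $z$ be a flat automorphism of $E|_S$. Cutting along $S$ and regluing by $z$ gives the \emph{bent} bundle $E^z$. Bending commutes with restriction to the boundary and with pullback by maps transverse to $S$.

\begin{defn}
Let $c$ be a cooriented simple closed curve on a closed surface $F$. Let $E,E'$ be bundles on $F$ with a given identification $E|_c=E'|_c$, and let $z$ be an automorphism of this restriction. We call
\[
(E^z-E)-(E'^{\,z}-E')\ \in\ R(F)
\]
an \emph{elementary element along $c$}.
\end{defn}

If $c$ bounds a disc this element is zero, since $z$ extends over the disc.

\begin{lem}\label{pull}
The pullback of an elementary element by a continuous map $f$ of closed surfaces is a sum of elementary elements. If $f$ is transverse to $c$, they lie along the components of $f^{-1}(c)$.
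\end{lem}

\begin{proof}
Make $f$ transverse to $c$ by a homotopy. Bend $f^*E$ and $f^*E'$ along the components of $f^{-1}(c)$ one at a time. Each step contributes an elementary element, and the sum telescopes.
\end{proof}

\section{Hyperbolic manifolds and their finite covers}\label{s:hyp}

Throughout, $M$ is a compact connected oriented 3-manifold with nonempty boundary, of one of two types. In the \emph{cusped case}, its interior has a complete hyperbolic metric of finite volume. In the \emph{geodesic case}, $M$ has a hyperbolic metric with totally geodesic boundary. We put $\Gamma=\pi_1M$. The conjugates of the fundamental groups of the boundary components are the \emph{peripheral subgroups}. They form a malnormal family, and $\Gamma$ is hyperbolic relative to them \cite{Bow}. All that follows also applies to the finite covers of $M$.

\subsection{Subgroups}

\begin{itemize}
\item[$(\alpha)$] A finitely generated subgroup of $\Gamma$ is geometrically finite or is a virtual fibre, that is, commensurable with the kernel of a surjection from a finite index subgroup onto $\bZ$. The second possibility occurs only in the cusped case. A finitely generated subgroup is geometrically finite if and only if it is relatively quasiconvex. Its intersections with the peripheral subgroups are then finitely generated. See \cite{AFW,Hruska}.

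\item[$(\beta)$] A geometrically finite subgroup is a retract of a finite index subgroup, and hence is separable. This holds in $\Gamma$ and in closed hyperbolic 3-manifold groups \cite{Agol,Wise,HW,CDW}. It also holds for all finitely generated subgroups of closed surface groups \cite{Scott}. A compact subset of the cover associated with a separable subgroup embeds in an intermediate finite cover \cite{Scott}.

\item[$(\gamma)$] (Mart\'{\i}nez-Pedroza \cite{MP}.) Let $H$ be relatively quasiconvex and $P$ peripheral. There is a finite subset of $P\setminus H$ with the following property. If a subgroup $P'$ avoids it and $H\cap P\le P'\le P$, then $\la H,P'\ra=H*_{H\cap P}P'$ and this group is relatively quasiconvex. Each of its subgroups that lies in a peripheral subgroup is conjugate into $H$ or into $P'$.

\item[$(\delta)$] (Wilton and Zalesskii \cite[Corollary 3.4 and Lemma 4.5]{WZ}.) Let $P,P'$ be the groups of two distinct boundary components. In the profinite completion of $\Gamma$, the closure of $P'$ meets every conjugate of the closure of $P$ trivially.
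\end{itemize}

Let $F$ be a boundary cover, and let $M_1$ be a finite cover of $M$ whose group retracts onto $\pi_1F$. The peripheral subgroup of $\pi_1M_1$ containing $\pi_1F$ is torsion free and retracts onto this finite index subgroup, so it equals $\pi_1F$. Thus $F$ is a component of $\partial M_1$. Since $F$ is aspherical, the retraction is induced by a retraction $M_1\to F$.

\subsection{Maps and surfaces}

\begin{itemize}
\item[$(\epsilon)$] (Sun \cite{Sun}.) In the cusped case, let $W$ be a compact connected oriented 3-manifold whose boundary is a torus. Then some finite cover $M'$ of $M$ has a map $(M',\partial M')\to(W,\partial W)$ of nonzero degree.

\item[$(\zeta)$] One can glue handlebodies to $\partial M$ to obtain a closed hyperbolic manifold in which each handlebody is $\pi_1$-injective. This follows from Thurston's Dehn filling theorem in the cusped case, and from \cite{Lac} and geometrization in the geodesic case.

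\item[$(\eta)$] (Kahn and Markovic \cite{KM}, see also \cite{BW}.) For a closed hyperbolic 3-manifold, every round circle at infinity is a limit of limit circles of closed quasi-Fuchsian surface subgroups.
\end{itemize}

The last two results are needed only when $\partial M$ is disconnected.

\section{The extension theorem}\label{s:main}

\begin{theorem}\label{main}
Let $M$ be as in section \ref{s:hyp} and let $\sigma$ be a unimodular flat bundle of rank $n$ on $\partial M$. Then $\sigma$ extends stably over $M$ if and only if $\kappa(\sigma)=0$.
\end{theorem}

The condition is necessary because $\kappa$ is additive and vanishes on restrictions from $M$. For the converse, by Lemma \ref{stable}, we have to show that $\kappa(\sigma)=0$ implies $\sum_{F\subset\partial M}\la\sigma|_F\ra=0$.

\subsection{Overview of the proof}

\begin{itemize}
\item {\bf Step A: bending in a finite cover.} On a suitable boundary cover, an elementary element is the restriction of a class that vanishes on all other boundary components.
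\item {\bf Step B: descent.} The passage to a cover is removed. All elementary elements vanish in $\cC$.
\item {\bf Step C: commuting matrices.} We deduce relations in $\cC$ between bundles with abelian holonomy.
\item {\bf Step D: joining two boundary components.} A symbol can be moved from one component of $\partial M$ to another.
\end{itemize}

Two specific steps then finish the proof, one for cusps and one for geodesic boundary.

\subsection{Step A: bending in a finite cover}

\begin{prop}\label{A}
Let $F$ be a boundary cover, $c\subset F$ an essential simple closed curve and $\ell$ a prime. There is a normal subgroup $D$ of $\pi_1F$, of index a power of $\ell$, with the following property. If $F''\to F$ is a connected finite cover whose group lies in $D$, then $[x]=0$ for every elementary element $x\in R(F'')$ along a component of the preimage of $c$.
\end{prop}

\begin{proof}
Take the base point on $c$ and put $P=\pi_1F$.

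\emph{A surface through $c$.} By Klein's combination theorem there is $g\in\Gamma$ such that $\la P,g\ra=P*\la g\ra$ is geometrically finite. By $(\beta)$ it is a retract of the group $\Gamma_1$ of a finite cover $M_1$. Killing $g$ gives a retraction $r:\Gamma_1\to P$, so $F$ is a component of $\partial M_1$.

Realize the first retraction by a map $M_1\to F\vee S^1$ that is the identity on $F$ and is transverse to $c$, the wedge point being off $c$. Let $S$ be the component of the preimage of $c$ that contains $c$. It is a properly embedded cooriented surface with $S\cap F=c$. Let $K$ be the image of $\pi_1S$ in $\Gamma_1$. Its image in $P*\la g\ra$ is $\la c\ra$. If $K$ were a virtual fibre, $P*\la g\ra$ would be virtually solvable. So $K$ is geometrically finite by $(\alpha)$.

Let $\widetilde S$ be the component of the preimage of $S$ in the universal cover that passes through the base point. Its stabilizer in $\Gamma_1$ is $K$. The boundary planes that meet $\widetilde S$ and do not lie over $F$ form finitely many $K$-orbits. Choose representatives $\Pi_1,\dots,\Pi_k$, with stabilizers $P_1,\dots,P_k$ in $\Gamma_1$.

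\emph{Adding the other boundary components.} We construct geometrically finite groups $K=H_0\le H_1\le\dots\le H_k$ and compatible homomorphisms $\varphi:H_i\to\la c\ra$, starting with $\varphi=r|_K$. Given $H_{i-1}$, the group $Z=H_{i-1}\cap P_i$ is finitely generated. By $(\beta)$, some finite index subgroup $P_i'$ of $P_i$ retracts onto $Z$ and avoids the finite set given by $(\gamma)$. Put $H_i=H_{i-1}*_ZP_i'$, and extend $\varphi$ to $P_i'$ through the retraction.

We claim that $H_k\cap P=\la c\ra$. By repeated use of $(\gamma)$, this group is conjugate in $\Gamma_1$ into $K$ or into some $P_i$. The second case is excluded by malnormality. Since $r$ is the identity on $P$ and $r(K)=\la c\ra$, the group is cyclic. It contains the maximal cyclic subgroup $\la c\ra$, which proves the claim.

\emph{Adding a cover of $F$.} The subgroup $\la c\ra$ is closed in the pro-$\ell$ topology of $P$. Indeed it is a direct factor if $F$ is a torus, and otherwise it is a centralizer in a residually $\ell$ group. So there is a normal subgroup $D$ of $\ell$-power index such that $(\gamma)$ applies to $H_k$ and $P'=\la c\ra D$. The group
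\[
H=H_k*_{\la c\ra}P'
\]
is geometrically finite. It retracts onto $P'$ by the map equal to $\varphi$ on $H_k$.

Let $\widetilde Y=H_k\cdot(\widetilde S\cup\Pi_1\cup\dots\cup\Pi_k)$. This set is connected and $Y=\widetilde Y/H_k$ is compact. Suppose that $h\in H$ and that $h\widetilde Y$ meets $\widetilde Y$. After multiplying $h$ on both sides by elements of $H_k$, we have $h\widetilde S=\widetilde S$ or $h\Pi_i=\Pi_j$. In the first case $h\in K$. In the second, $hH_kh^{-1}\cap H_k$ contains a finite index subgroup of $P_j$ and so is not cyclic. Since the amalgamated subgroup is cyclic, this forces $h\in H_k$. Hence $Y$ embeds in the cover associated with $H$.

By $(\beta)$, $Y$ embeds in a finite cover $M'$ of $M_1$ whose group retracts onto $H$, and hence onto $P'$. The cover $F'$ of $F$ with group $P'$ is a component of $\partial M'$. We keep the names $c$ and $S$ for the lifts through the base point. In $M'$, the set $Y$ is the union of $S$ and of all the boundary components other than $F'$ that meet $S$. We have $Y\cap F'=c$, and the retraction sends $\pi_1Y$ into $\la c\ra$. As $c$ and $F'$ are aspherical, there is a continuous retraction
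\[
s:M'\to F'\quad\text{with}\quad s(Y)\subset c.
\]

\emph{Bending.} Let $F''$ be as in the statement. Let $x$ be an elementary element along a component $c''$ of the preimage of $c$, given by $E$, $E'$ and $z$. Since $D$ is normal in $P$, there is a covering $F''\to F'$ sending $c''$ onto $c$. Pull it back by $s$. We obtain a finite cover $M''\to M'$, in which $F''$ is the whole preimage of $F'$, and a retraction $s'':M''\to F''$.

Let $Y''$ be the union of the components of the preimage of $Y$ that $s''$ sends into $c''$. Let $S''$ be the part of $Y''$ lying over $S$. Then $S''\cap F''=c''$, and every other boundary component meeting $S''$ is contained in $Y''$.

The bundles $\cE=s''^*E$ and $\cE'=s''^*E'$ are identified over $Y''$, and $z$ pulls back to an automorphism over $Y''$. Bend both along $S''$ and put
\[
y=(\cE^z-\cE)-(\cE'^{\,z}-\cE')\ \in\ R(M'').
\]
On $F''$ the class $y$ restricts to $x$. On a boundary component disjoint from $S''$, both brackets vanish. On a boundary component contained in $Y''$, the two brackets are equal. So \eqref{sum} gives $[x]=0$.
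\end{proof}

\subsection{Step B: descent}

Let $F$ be a boundary cover. We call $x\in R(F)$ \emph{$\ell$-negligible} if there is a normal subgroup $D$ of $\pi_1F$, of $\ell$-power index, such that $[p^*x]=0$ for every connected finite cover $p$ whose group lies in $D$. A sum of $\ell$-negligible elements is $\ell$-negligible.

\begin{prop}\label{B}
Let $F_0$ be a boundary cover and $x\in R(F_0)$. Suppose that $f^*x$ is $3$-negligible and $5$-negligible for every continuous map $f$ from a boundary cover to $F_0$. Then $[x]=0$.
\end{prop}

\begin{proof}
Choose a finite cover $M_1$ with a retraction $r:M_1\to F_0$. Let $F_0,\dots,F_k$ be its boundary components and $P_0,\dots,P_k$ their groups. For $j\ge1$ and $\ell\in\{3,5\}$, let $D_{j,\ell}\le P_j$ be a subgroup witnessing that $r^*x|_{F_j}$ is $\ell$-negligible.

The group $D_{j,\ell}$ is separable in $\pi_1M_1$, so the closure of $P_j\setminus D_{j,\ell}$ in the profinite completion does not contain $1$. By $(\delta)$, this closure is disjoint from the union of the conjugates of the closure of $P_0$. Both sets are compact. Hence there is a finite quotient $q:\pi_1M_1\to Q$ such that, for all $j\ge 1$ and both primes $\ell$,
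\begin{equation}\label{sep}
h\in P_j\ \text{ and }\ q(h)\text{ conjugate into }q(P_0)\quad\Longrightarrow\quad h\in D_{j,\ell}.
\end{equation}

Call a subgroup $B\le Q$ \emph{good} if there is $\ell\in\{3,5\}$ such that
\[
P_j\cap q^{-1}(gBg^{-1})\subset D_{j,\ell}\quad\text{for all }j\ge1\text{ and }g\in Q.
\]
Subgroups and conjugates of good subgroups are good. So the integral span of the permutation characters $\pi_B$ of the sets $Q/B$, with $B$ good, is closed under products. Let $\mathcal A$ be the set of restrictions of these functions to $q(P_0)$. We show that $1\in\mathcal A$.

Let $t\in q(P_0)$ and let $p$ be a prime. Let $C$ be the part of $\la t\ra$ of order prime to $p$, and let $N$ be its normalizer in $Q$. Choose $B$ such that $B/C$ is a Sylow $p$-subgroup of $N/C$.

The group $B$ is good. Indeed, take $\ell\in\{3,5\}$ different from $p$. If $h\in P_j$ and $q(h)$ is conjugate into $B$, then some $q(h^{p^m})$ is conjugate into $C$. By \eqref{sep} we have $h^{p^m}\in D_{j,\ell}$, and so $h\in D_{j,\ell}$.

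If $t$ fixes $gB$, then $g^{-1}Cg\subset B$. The elements of $B$ of order prime to $p$ lie in $C$, so $g\in N$. On $N/B$ the element $t$ acts with order a power of $p$. Therefore
\[
\pi_B(t)\equiv[N:B]\not\equiv0\pmod p .
\]
This holds for every $p$, so some $f_t\in\mathcal A$ has $f_t(t)=1$. Expanding the identity $\prod_t(1-f_t)=0$ gives $1\in\mathcal A$.

We thus have an integral combination $e\in R(M_1)$ of permutation bundles $\bC[Q/B]$, with $B$ good, such that $e|_{F_0}=1$. Apply \eqref{sum} to $y=e\cdot r^*x$. Its restriction to $F_0$ is $x$. For $j\ge1$, its restriction to $F_j$ is an integral combination of classes $p_*p^*(r^*x|_{F_j})$, where $p$ is a connected cover whose group lies in $D_{j,3}$ or in $D_{j,5}$. These classes vanish in $\cC$. So $[x]=0$.
\end{proof}

\begin{cor}[Locality]\label{local}
Let $c$ be a cooriented simple closed curve on a boundary cover. Then $\la E^z\ra-\la E\ra$ depends only on $c$, $E|_c$ and $z$. As a function of $z$, it is a homomorphism $\mathrm{Aut}(E|_c)\to\cC$.
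\end{cor}

\begin{proof}
By Lemma \ref{pull} and Proposition \ref{A}, elementary elements are $\ell$-negligible for every $\ell$. By Lemma \ref{pull} again, so are all their pullbacks. Proposition \ref{B} shows that they vanish in $\cC$, which is the first assertion. The second follows, because two successive bendings along $c$ amount to one bending by the product.
\end{proof}

\subsection{Step C: commuting matrices}

Let $F$ be a boundary cover. For $u\in H^1(F;\bZ)$ and $A\in\GL(n,\bC)$, let $A^u$ be the bundle with holonomy $h\mapsto A^{u(h)}$. Let $c,c^*$ be oriented simple closed curves meeting once, positively. Let $v$ be dual to $c$ and $u$ dual to $c^*$, with signs such that $u(c)=v(c^*)=1$. For commuting matrices $A,B$ put
\[
\beta(A,B)=\la A^uB^v\ra-\la A^u\ra-\la B^v\ra\ \in\ \cC.
\]
This is invariant under simultaneous conjugation and additive under direct sums.

\begin{lem}\label{C}
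\begin{enumerate}
\item If $u'$ is dual to a simple closed curve, then $A\mapsto\la A^{u'}\ra$ is a homomorphism on $\GL(n,\bC)$. In particular it vanishes on $\SL(n,\bC)$.
\item $\beta$ is a homomorphism in each variable, on the centralizer of the other.
\item $\beta(A,A)=0$. So $\omega(a\wedge b)=\beta(a,b)$ defines a homomorphism $\omega:\Lambda^2\bC^*\to\cC$.
\item If $(a_i,b_i)$ are the joint eigenvalues of $A$ and $B$, then $\beta(A,B)=\omega(\sum a_i\wedge b_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
The bundle $A^{u'}$ is a bending of the trivial bundle. The bundle $A^uB^v$ is a bending of $A^u$ along $c$ by $B$, and also a bending of $B^v$ along $c^*$ by $A$. So (1) and (2) follow from Corollary \ref{local}.

For (3), write $A=e^X$ and put $b(t)=\beta(e^{tX},e^{tX})$. The classes $u$, $v$ and $u+v$ are dual to simple closed curves, so $b(2t)=2b(t)$ by (1). By (2) we have $b(2t)=4b(t)$. Hence $2b(t)=0$ for all $t$, and $b(1)=2b(1/2)=0$.

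For (4), we decompose into joint generalized eigenspaces and assume that $A=aU$ and $B=bV$, with $U,V$ unipotent. A scalar matrix has centralizer $\GL(n,\bC)$, so (2) gives $\beta(aI,V)=\beta(U,bI)=0$. It remains to prove that $\beta(U,V)=0$.

Write $U=e^X$ with $X$ nilpotent. By the Jacobson--Morozov theorem, there is a grading of $\bC^n$ in which $X$ has degree $2$ and the matrices commuting with $X$ have only components of degree $\ge0$. The degree zero part of $V$ is unipotent. Removing one degree at a time, we write $V$ as a product of matrices $e^Y$, where $Y$ is nilpotent, homogeneous of some degree $k\ge0$, and commutes with $X$.

Conjugation by the operator that acts as $2^j$ in degree $j$ sends $(X,Y)$ to $(4X,2^kY)$. By (2), the integer $m=2^{k+2}-1$ therefore kills $\beta(e^X,e^Y)$. The same holds with $Y/m$ in place of $Y$. So $\beta(e^X,e^Y)=m\,\beta(e^X,e^{Y/m})=0$.
\end{proof}

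\subsection{Step D: joining two boundary components}

\begin{lem}\label{D}
Let $F_1\ne F_2$ be components of $\partial M$. There are a finite cover $p:M'\to M$ and a map $f$ from $M'$ to the torus $T^2$ whose total degree is $1$ on $p^{-1}(F_1)$, is $-1$ on $p^{-1}(F_2)$, and is $0$ on the preimage of each other component.
\end{lem}

\begin{proof}
By $(\zeta)$, $M$ is the exterior of a graph $G$ in a closed hyperbolic manifold $N$. The components of $G$ corresponding to $F_1$ and $F_2$ contain loops of infinite order. Choose an axis for each of these two loops, and a round circle that separates the endpoints of each axis. By $(\eta)$, the limit circle of some closed orientable quasi-Fuchsian surface also separates them. By $(\beta)$, this surface is realized by an embedded incompressible surface $\Sigma$ in a finite cover of $N$.

Isotope $\Sigma$ so that it meets the preimage of $G$ transversely and minimally. It meets the preimages of both loops, by the separation property. Removing a neighbourhood of the graph leaves a connected surface $S$, properly embedded in a finite cover of $M$, with a boundary circle $c_1$ over $F_1$ and a boundary circle $c_2$ over $F_2$.

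The surface $S$ is incompressible. Otherwise the boundary of a compressing disc would bound a disc of $\Sigma$ meeting the graph, and by irreducibility an isotopy would reduce the number of intersections. Moreover $\pi_1S$ is not a virtual fibre, since its image $\pi_1\Sigma$ in $\pi_1N$ is quasi-Fuchsian. By $(\alpha)$ and $(\beta)$, $S$ lifts to a finite cover $M'$ whose group retracts onto $\pi_1S$.

Let $u\in H^1(M';\bZ)$ be dual to $S$. Using the retraction, choose $v\in H^1(M';\bZ)$ that takes the value $1$ on $c_1$, $-1$ on $c_2$ and $0$ on the other circles of the oriented boundary of $S$. On a union $F$ of boundary components, the class $u\smile v$ takes the value $v(F\cap\partial S)$, up to a global sign. So one of the maps $(u,\pm v):M'\to T^2$ has the required degrees.
\end{proof}

\subsection{Specific Step 1: cusps}

Let $F_1,\dots,F_k$ be the boundary tori of $M$. Lemma \ref{C} gives homomorphisms $\omega_i:\Lambda^2\bC^*\to\cC$ such that
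\begin{equation}\label{torus}
\la\tau\ra=\omega_i(w(\tau))\quad\text{for every unimodular bundle $\tau$ on }F_i .
\end{equation}
Apply Lemma \ref{D} to $F_i$ and $F_j$, and consider the unimodular bundle $p_*f^*\delta_{a,b}$ on $M$. By \eqref{sum}, \eqref{w} and \eqref{torus}, we get $\omega_i(a\wedge b)-\omega_j(a\wedge b)=0$. So all the $\omega_i$ are equal to one homomorphism $\omega$.

We show that $\omega$ factors through $K_2(\bC)$. Let $\Lambda=\bZ[t,t^{-1},(1-t)^{-1}]$. The symbol $\{t,1-t\}$ vanishes in $K_2(\Lambda)$, which is the second homology of the stable elementary group of $\Lambda$ \cite[\S\S5 and 9]{Milnor}. So there is a compact connected oriented 3-manifold $W$, bounded by a torus, over which the sum of $\delta_{t,1-t}$ and a trivial representation extends with values in $\SL(m,\Lambda)$. We may take $m$ even. Specializing $t$ to $x\in\bC\setminus\{0,1\}$ gives a unimodular bundle $\tau_x$ on $W$.

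By $(\epsilon)$, there are a finite cover $p:M'\to M$ and a proper map $f:M'\to W$ of degree $d\ne0$. Neither depends on $x$. The degrees of $f$ on the boundary tori add up to $d$. Applying \eqref{sum}, \eqref{w} and \eqref{torus} to $p_*f^*\tau_x$ gives
\[
d\,\omega(x\wedge(1-x))=0\quad\text{for all }x.
\]
The elements $x\wedge(1-x)$ generate the kernel of $\Lambda^2\bC^*\to K_2(\bC)$, and this kernel is divisible. So $\omega$ vanishes on it.

Now let $\sigma$ be unimodular on $\partial M$, and let $\sigma'$ be its semisimplification, which is diagonal. By \eqref{torus} they have the same class in $\cC$. By Lemma \ref{stable} it follows that $\kappa(\sigma)=\kappa(\sigma')$. Hence
\begin{equation}\label{symbols}
\kappa(\sigma)\ \text{ is the image of }\ \sum_iw(\sigma|_{F_i})\ \text{ in }K_2(\bC).
\end{equation}
If $\kappa(\sigma)=0$, then $\sum_i\la\sigma|_{F_i}\ra=\omega\big(\sum_iw(\sigma|_{F_i})\big)=0$. This proves Theorem \ref{main} in the cusped case.

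\subsection{Specific Step 2: geodesic boundary}

\begin{prop}\label{genus}
Let $F$ be a boundary cover of genus at least two and let $\sigma$ be a unimodular bundle on $F$ with $\kappa(\sigma)=0$. Then $\la\sigma\ra=0$.
\end{prop}

\begin{proof}
We first establish two rules, valid on every boundary cover.

\emph{Invariance.} For unimodular $\tau$, the class $\la\tau\ra$ is unchanged by orientation preserving homeomorphisms. It suffices to treat the Dehn twist along a nonseparating curve $c$. This twist bends $\tau$ by $A^{\pm1}$, where $A$ is the holonomy of $c$. By Corollary \ref{local} and Lemma \ref{C}, the class changes by
\[
\pm\big(\la A^uA^v\ra-\la A^u\ra\big)=\pm\big(\beta(A,A)+\la A^v\ra\big)=0 .
\]

\emph{Cutting and pasting.} Let a curve $c$ separate the surface into $X$ and $Y$, and let $E,E'$ be identified along $c$. Put $E_1=E|_X\cup E'|_Y$ and $E_2=E'|_X\cup E|_Y$. Then
\begin{equation}\label{sk}
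\la E\ra+\la E'\ra=\la E_1\ra+\la E_2\ra .
\end{equation}
Indeed, bending $E\oplus E'$ by the exchange of the two summands gives $E_1\oplus E_2$, while the same bending does not change the isomorphism class of $E\oplus E$. Now apply Corollary \ref{local}. For unimodular bundles, $\kappa$ satisfies the same relation, as the two sides are represented by the same cycle.

\emph{Stabilization.} A \emph{pair} $(\Sigma,\tau)$ is a closed connected oriented surface with a unimodular bundle. A \emph{stabilization} of it is a connected sum with a trivial bundle on a surface of positive genus. Fix a nonseparating curve $a\subset F$. Let $F_d$ be the $d$-fold cyclic cover dual to $a$, and let $a_d$ be a lift of $a$. When $F_d$ has larger genus than $\Sigma$, transport a stabilization of $\tau$ to a bundle $\tau_d$ on $F_d$, preserving orientation. By invariance, $\la\tau_d\ra$ does not depend on the homeomorphism used.

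It does not depend on $d$ either. We may assume that $a_d$ lies in the added trivial part. The cover $p:F_{dm}\to F_d$ consists of $m$ copies of $F_d$ cut along $a_d$. We may take $\tau_{dm}$ equal to $\tau_d$ on one copy and trivial on the others. Then $p_*\tau_{dm}$ is obtained from the sum of $\tau_d$ and a trivial bundle by bending along $a_d$ by a cyclic permutation of blocks. The direct image of the trivial bundle of the same rank is obtained from a trivial bundle by the same bending. Corollary \ref{local} gives $\la\tau_{dm}\ra=\la\tau_d\ra$. We write $\theta(\tau)\in\cC$ for this common value.

\emph{Bordism.} Adding a trivial summand does not change $\theta$. By \eqref{sk}, with $E'$ trivial, $\theta$ is additive under connected sums. By Lemma \ref{C}(1), it vanishes on a torus with holonomies $(I,B)$.

Suppose that $\kappa(\tau)=0$. After adding a trivial summand, $\tau$ extends over a compact connected oriented 3-manifold bounded by $\Sigma$. Consider a Heegaard surface of this manifold, with the restricted bundle. Seen from the compression body, it is the connected sum of $(\Sigma,\tau)$ and of tori with holonomies of the form $(I,B)$. Seen from the handlebody, it is a connected sum of such tori only. So $\theta(\tau)=0$.

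If two pairs have the same $\kappa$, take the connected sum of each with the second pair, with its orientation reversed. Both sums have $\kappa=0$. So $\theta(\tau)$ depends only on $\kappa(\tau)$.

\emph{Genus at least four.} Cut $F$ along a curve $c$ into two parts $X,Y$, each of genus at least two. The holonomy of $\sigma$ along $c$ is a commutator in $\SL(n,\bC)$ \cite{Shoda}. So there is a unimodular bundle $\sigma'$ that agrees with $\sigma$ along $c$ and is trivial on a one-holed torus in $X$ and on another in $Y$. By \eqref{sk},
\[
\la\sigma\ra=\la\sigma_1\ra+\la\sigma_2\ra-\la\sigma'\ra ,
\]
where each of $\sigma_1,\sigma_2,\sigma'$ is trivial on a one-holed torus. These bundles are therefore stabilizations of pairs $\tau_1,\tau_2,\tau'$. Taking $d=1$ in the definition of $\theta$, we get $\la\sigma\ra=\theta(\tau_1\#\tau_2)-\theta(\tau')$. This is zero, because
\[
\kappa(\tau_1\#\tau_2)=\kappa(\sigma)+\kappa(\sigma')=\kappa(\tau').
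\]

\emph{Genus two or three.} Every pullback of $\sigma$ to a boundary cover has $\kappa=0$. A cover of degree at least $3$ of a surface of genus at least two has genus at least four. By the previous case, every pullback of $\sigma-n$ is $3$-negligible and $5$-negligible. Proposition \ref{B} gives $\la\sigma\ra=0$.
\end{proof}

Finally, let $\sigma$ be unimodular on $\partial M=F_1\cup\dots\cup F_k$, with $\sum_i\kappa(\sigma|_{F_i})=0$. By Lemmas \ref{D} and \ref{transfer}, for all $i\neq j$ and all $a,b$ there is a unimodular bundle $p_*f^*\delta_{a,b}$ on $M$ whose class $\kappa$ is $\{a,b\}$ on $F_i$, is $-\{a,b\}$ on $F_j$, and is zero on the other components. Every element of $K_2(\bC)$ is a sum of symbols. So a direct sum $\rho$ of such bundles makes $\sigma\oplus\rho|_{\partial M}$ have $\kappa=0$ on each component. Proposition \ref{genus} and \eqref{sum} then give $\sum_i\la\sigma|_{F_i}\ra=0$. This completes the proof of Theorem \ref{main}. \qed

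\section{Peripheral eigenvalues in large rank}\label{s:A}

\subsection{The stable $A$-variety}

Let $M$ have one cusp, and choose a meridian and a longitude. A \emph{configuration of rank $n$} is an unordered list of $n$ pairs $(a_i,b_i)\in(\bC^*)^2$ with $\prod a_i=\prod b_i=1$. Let $\mathcal A_n(M)$ be the set of configurations that occur as the joint eigenvalues of the meridian and the longitude in a representation $\Gamma\to\SL(n,\bC)$. Up to ordering the pairs, the $A$-variety of \cite{FGKRT} consists of the components of maximal dimension of the closure of $\mathcal A_3(M)$.

\begin{cor}\label{Avar}
Let $x=((a_i,b_i))$ be a configuration of rank $n$. The following are equivalent.
\begin{enumerate}
\item For some $k$ there is $y\in\mathcal A_k(M)$ such that the union of $x$ and $y$ lies in $\mathcal A_{n+k}(M)$.
\item $\sum_i\{a_i,b_i\}=0$ in $K_2(\bC)$.
\end{enumerate}
In particular, condition (1) does not depend on $M$.
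\end{cor}

\begin{proof}
If (2) holds, apply Theorem \ref{main} to the diagonal representation with eigenvalues $x$. Conversely, by \eqref{symbols}, the sum of the symbols vanishes on every $\mathcal A_k(M)$.
\end{proof}

The theorem also recovers $K_2(\bC)$ from any single hyperbolic knot. Let $R_{\SL}(X)\subset R(X)$ be the subgroup generated by the unimodular bundles.

\begin{cor}
If $\partial M$ is connected, the sequence
\[
R_{\SL}(M)\longrightarrow R_{\SL}(\partial M)\xrightarrow{\ \kappa\ }K_2(\bC)\longrightarrow0
\]
is exact. So an additive invariant of unimodular representations of $\partial M$ vanishes on all restrictions from $M$ if and only if it factors through $\kappa$.
\end{cor}

\begin{proof}
Pulling back $\delta_{a,b}$ by a degree one map to the torus shows that $\kappa$ is onto. Suppose that $\kappa(\sigma)=\kappa(\sigma')$, and let $\tau$ be the pullback of $\sigma$ by an orientation reversing homeomorphism. Both $\sigma\oplus\tau$ and $\sigma'\oplus\tau$ have $\kappa=0$, so both extend stably. Hence $\sigma-\sigma'$ comes from $R_{\SL}(M)$.
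\end{proof}

\subsection{Which representations extend stably?}

\begin{cor}\label{alg}
Every representation of $\partial M$ in $\SL(n,\overline\bQ)$ extends stably over $M$.
\end{cor}

\begin{proof}
Its class comes from $K_2(\overline\bQ)$. This group is torsion \cite{Garland} and uniquely divisible \cite{BT}, so it is zero.
\end{proof}

Here are some further examples, and the limits of the theorem.

\begin{itemize}
\item On two of the three components found in \cite{FGKRT} for the figure eight knot, the eigenvalues of one peripheral generator are the cubes, or the inverse cubes, of those of the other. Since $\{a^p,a^q\}=0$, the families $((a_i^p,a_i^q))$ occur stably for all integers $p,q$ and for every hyperbolic knot.

\item Let $M$ have one cusp, and let $\sigma_{a,b}$ have holonomies $\diag(a,a^{-1})$ and $\diag(b,b^{-1})$. Then $\kappa(\sigma_{a,b})=2\{a,b\}$. If $a$ and $b$ are algebraically independent, this class maps to the nonzero form $2\,d\log a\wedge d\log b$ in $\Omega^2_{\bC/\bQ}$. So $\sigma_{a,b}$ does not extend stably.

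\item The rank of $\rho$ in Theorem \ref{main} is unbounded, even for $n=2$ and a fixed one-cusped $M$. Indeed, the pairs $(a,b)$ such that $\sigma_{a,b}$ extends stably with $\rho$ of rank at most $k$ form a constructible set defined over $\bQ$. If this set contained all the algebraic pairs given by Corollary \ref{alg}, it would be the whole of $(\bC^*)^2$. This contradicts the previous example.

\item The theorem fails for the $(p,q)$ torus knot. Let $m$ and $l$ be its meridian and longitude. The element $m^{pq}l$ is central, so its generalized eigenspaces in any representation of the knot group are subrepresentations. As $l$ is a product of commutators, it has determinant one on each of them. This condition passes to representations of the boundary that extend stably. It fails for $m\mapsto I$, $l\mapsto\diag(2,1/2)$, although this representation has $\kappa=0$.
\end{itemize}

\end{document}
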